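\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{\textit{#1.}}}

\begin{document}

\title{Tail Bounds for Probabilistic Recurrence Relations by Reweighting Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A probabilistic recurrence relation (PRR) models the runtime of a randomized recursive algorithm. The main theorem of Sun, Fu, Chatterjee and Goharshady (CAV 2023) turns an inequality about a single call of a PRR into an exponential tail bound on its total runtime. Their proof builds a supermartingale from the call stack and applies the Optional Stopping Theorem. The usual alternative is an induction over truncated recursions, followed by a limit.

We prove the theorem at full strength without martingales, induction or truncation. The hypothesis lets us reweight the random choices of each call, which gives a second PRR. The weights cancel along every run, and the theorem follows because the second PRR terminates with probability at most one. The proof also identifies exactly when the bound on the moment generating function is attained. Finally, we show that a companion theorem of Sun et al.\ fails for randomized preprocessing times, and we prove a corrected version.
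\end{abstract}

\section{Introduction}\label{sec:intro}

Many randomized algorithms spend some time on their input and then recurse on subproblems of random size. A probabilistic recurrence relation (PRR) records only this time and these sizes. Tail bound analysis asks how unlikely it is that the total runtime exceeds a given limit. The classical tool is the cookbook of Karp~\cite{Karp}. Sun, Fu, Chatterjee and Goharshady~\cite{SFCG} obtained asymptotically sharper bounds for QuickSelect, QuickSort and other algorithms, and automated their derivation. Their method rests on one result, Theorem~2 of~\cite{SFCG}: if a function $f$ satisfies an exponential inequality for each single call, then $f$ controls the moment generating function of the whole runtime.

Two routes to such results are in common use. First, one can attach a potential to the call stack, show that its exponential is a supermartingale, and apply optional stopping~\cite{SFCG,Wang20}. Second, one can derive a recursion for the moment generating function and argue by induction~\cite{Roesler,RS}. A PRR may call itself on an unchanged size, so induction on the size does not suffice. One has to truncate the recursion, induct on the depth and pass to the limit, as in~\cite{Plecha}.

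In this work we take a more direct route. Our contributions are as follows.
\begin{itemize}
\item We prove the main theorem of~\cite{SFCG} (Theorem~\ref{thm:main} below) by comparing the probability of each run under two PRRs. Like the other routes, we use Jensen's inequality at the start and Markov's inequality at the end. The whole argument in between is one telescoping sum.
\item The same computation gives an exact formula for the loss in the bound. It also shows that the termination assumption can be dropped when costs are non-negative.
\item We deduce the explicit bound in Theorem~3 of~\cite{SFCG} for deterministic preprocessing times. For randomized preprocessing times we give a counterexample to that theorem and a corrected bound (Theorem~\ref{thm:explicit}).
\end{itemize}

Reweighting is a classical technique, and our use of it is closest to an argument of Moser and Tardos~\cite{MT}; Section~\ref{sec:related} gives the details. What we add is its application to PRRs. We do not revisit the synthesis algorithm of~\cite{SFCG}, which searches for functions that satisfy the hypothesis of Theorem~\ref{thm:main}.

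\section{Preliminaries}\label{sec:prelim}

The main proof uses two standard inequalities. \emph{Jensen's inequality} gives $\E[X^\theta]\le\E[X]^\theta$ for $X\ge0$ and $0<\theta\le1$. \emph{Markov's inequality} gives $\Pr[X\ge d]\le e^{-td}\,\E[e^{tX}]$ for $t\ge0$.

\subsection{Probabilistic Recurrence Relations}

A PRR $p$ has an integer threshold $c_p$. A call of size $n<c_p$ returns at no cost. A call of size $n\ge c_p$ draws an \emph{outcome} $o$ from a discrete probability distribution $P_n$. The outcome determines a real preprocessing time $S(o)$ and a finite list of \emph{passed sizes}
\[
s_1(o),\dots,s_{r(o)}(o)\in\{0,\dots,n\},
\]
on which $p$ is then called. We consider only outcomes of positive probability, and write $\E_n$ for expectation under $P_n$.

This covers every PRR of~\cite{SFCG}. There, an outcome consists of the branches taken and the value sampled in one execution of the procedure body, and $r\in\{1,2\}$. The preprocessing time and the passed sizes may be dependent.

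\begin{example}[QuickSelect]\label{ex:qs}
Let $c_p=2$. A call of size $n$ costs $n$ and passes the single size $v=\max\{i,n-1-i\}$, where $i$ is uniform on $\{0,\dots,n-1\}$.\qed
\end{example}

\begin{example}[Retry]\label{ex:retry}
Let $c_p=2$. With probability $1/2$, a call of size $n$ costs $1$ and passes the size $n$ again. Otherwise it costs $3$ and passes the size $1$. The runtime is $3+G$, where $\Pr[G\ge j]=2^{-j}$ for $j=0,1,\dots$.\qed
\end{example}

An execution on input $n^*\ge c_p$ starts from a stack that holds only $n^*$. Each \emph{step} pops the top size $n$, draws a fresh outcome $o$ from $P_n$, pays $S(o)$, and pushes those passed sizes that are at least $c_p$, with the first on top. The execution terminates when the stack is empty. We write $\tau$ for the number of steps and $C_\tau$ for the total cost. This is the Markov chain of~\cite{SFCG}, with the choices inside one procedure body grouped into one step.

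A \emph{run} is a finite sequence of steps $\rho=(n_1,o_1),\dots,(n_k,o_k)$ that leads from the initial stack to the empty stack. Thus $n_1=n^*$ and $c_p\le n_j\le n^*$ for all $j$. Its probability and its cost are
\[
P(\rho)=\prod_{j=1}^k P_{n_j}(o_j),\qquad C(\rho)=\sum_{j=1}^k S(o_j).
\]
Distinct runs are mutually exclusive events. Hence every PRR, terminating or not, satisfies
\begin{equation}\label{eq:total}
\sum_\rho P(\rho)=\Pr[\tau<\infty]\le1 .
\end{equation}
As in~\cite{SFCG}, we assume that the given PRR $p$ terminates almost surely, so that $\E[e^{tC_\tau}]=\sum_\rho P(\rho)e^{tC(\rho)}$. The \emph{tail bound problem} is to bound $\Pr[C_\tau\ge\alpha\cdot\kappa(n^*)]$ for a given function $\kappa$ and coefficient $\alpha$.

\section{Exponential Tail Bounds via Reweighting}\label{sec:theory}

This section states and proves the main theorem. The proof has two steps. The first uses the hypothesis to change the probabilities within one call, and the second computes the effect of this change on a whole run.

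\begin{theorem}[{\cite[Theorem~2]{SFCG}}]\label{thm:main}
Let $t,f:[0,\infty)\times\mathbb N\to[0,\infty)$. Let $\alpha\ge0$ and $n^*\ge c_p$ be such that, for all $c_p\le n\le n^*$,
\begin{equation}\label{eq:constraint}
\E_n\Big[\exp\Big(t(\alpha,n)\cdot\Big(S+\sum_{i=1}^r f(\alpha,s_i)\Big)\Big)\Big]
\le\exp\big(t(\alpha,n)\cdot f(\alpha,n)\big).
\end{equation}
Put $t_*:=\min_{c_p\le n\le n^*}t(\alpha,n)$. Then, on input $n^*$,
\begin{align}
\E[\exp(t_*\cdot C_\tau)]&\le\exp\big(t_*\cdot f(\alpha,n^*)\big),\label{eq:mgf}\\
\Pr[C_\tau\ge\alpha\cdot\kappa(n^*)]&\le\exp\big(t_*\cdot(f(\alpha,n^*)-\alpha\cdot\kappa(n^*))\big).\label{eq:tail}
\end{align}
\end{theorem}

In~\cite{SFCG}, condition~\eqref{eq:constraint} is assumed for all sufficiently large $\alpha$ and $n^*$. That formulation follows by applying Theorem~\ref{thm:main} to each such pair.

\begin{proof}
We omit the argument $\alpha$, and assume $t_*>0$ since otherwise both bounds are trivial. For an outcome $o$ of a call of size $n$, put
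\[
D_n(o):=S(o)+\sum_i f(s_i(o))-f(n).
\]
Condition~\eqref{eq:constraint} says that $\E_n[e^{t(n)D_n}]\le1$.

\emph{First, we reweight each call.} For $c_p\le n\le n^*$, Jensen's inequality gives
\[
Z_n:=\E_n[e^{t_*D_n}]\le\E_n[e^{t(n)D_n}]^{t_*/t(n)}\le1 .
\]
Therefore
\begin{equation}\label{eq:tilt}
Q_n(o):=\frac{P_n(o)\,e^{t_*D_n(o)}}{Z_n}\ \ge\ P_n(o)\,e^{t_*D_n(o)}
\end{equation}
defines a probability distribution on the same outcomes. Let $q$ be the PRR that draws from $Q_n$ in place of $P_n$. It has the same runs as $p$, and we write $Q(\rho)$ for their probabilities under $q$.

\emph{Second, we sum along a run} $\rho=(n_1,o_1),\dots,(n_k,o_k)$. Every pushed size is popped exactly once, so the passed sizes that are at least $c_p$ are $n_2,\dots,n_k$ in some order. Their $f$-values cancel in $\sum_jD_{n_j}(o_j)$. The other passed sizes contribute non-negative $f$-values. Hence
\begin{equation}\label{eq:telescope}
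\sum_{j=1}^k D_{n_j}(o_j)\ \ge\ C(\rho)-f(n^*).
\end{equation}

Applying \eqref{eq:total} to $q$, and then using \eqref{eq:tilt} and \eqref{eq:telescope}, we obtain
\[
1\ \ge\ \sum_\rho Q(\rho)\ \ge\ \sum_\rho P(\rho)\,e^{t_*(C(\rho)-f(n^*))}
\ =\ e^{-t_*f(n^*)}\,\E[e^{t_*C_\tau}].
\]
This is \eqref{eq:mgf}, and Markov's inequality gives \eqref{eq:tail}.\qed
\end{proof}

The proof does not need $q$ to terminate. It also needs no special treatment of calls that keep their size, or of the number of subcalls. The next two remarks record what else it shows when $t_*>0$.

\begin{remark}[The exact loss]\label{rem:exact}
Let $F(\rho)\ge0$ be the sum of $f(s)$ over the passed sizes $s<c_p$ in $\rho$. This is the difference between the two sides of \eqref{eq:telescope}. Keeping it and the factors $Z_n$ in the computation gives
\[
\E[e^{t_*C_\tau}]=e^{t_*f(n^*)}\sum_\rho Q(\rho)\,e^{-t_*F(\rho)}\prod_j Z_{n_j}.
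\]
So \eqref{eq:mgf} is an equality if and only if $q$ terminates almost surely and every run has $F(\rho)=0$ and $Z_{n_j}=1$ for all $j$.
\end{remark}

\begin{remark}[Termination]\label{rem:termination}
Suppose that all costs are non-negative, but do not assume that $p$ terminates. Let $C_k$ be the cost paid in the first $k$ steps, and let $C_\infty:=\lim_kC_k$. Repeat the proof for executions that are stopped at termination or after $k$ steps, whichever comes first. Their $Q$-probabilities sum to one. Inequality~\eqref{eq:telescope} still holds, because sizes left on the stack contribute non-negative terms. Thus $\E[e^{t_*C_k}]\le e^{t_*f(n^*)}$, and by monotone convergence \eqref{eq:mgf} and \eqref{eq:tail} hold for $C_\infty$. If the costs have a positive lower bound, almost-sure termination follows.
\end{remark}

\begin{example}
For QuickSelect (Example~\ref{ex:qs}) and $\alpha>1$, take the functions $t(n)=(\ln\alpha)/n$ and $f(n)=2\alpha n/\ln\alpha$ found in~\cite{SFCG}. Each value $v\le n-1$ has probability at most $2/n$, so
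\[
\E_n[e^{t(n)D_n}]=\alpha\,\E_n[e^{-2\alpha(n-v)/n}]
\le\frac{2\alpha}{n}\sum_{i\ge1}e^{-2\alpha i/n}
=\frac{2\alpha/n}{e^{2\alpha/n}-1}\le1 .
\]
Theorem~\ref{thm:main} gives $\Pr[C_\tau\ge\alpha n^*]\le\exp(2\alpha-\alpha\ln\alpha)$. Here $Q_n(v)$ is proportional to $P_n(v)e^{2\alpha v/n^*}$, so $q$ is QuickSelect with a bias toward bad pivots.\qed
\end{example}

\begin{example}
For Retry (Example~\ref{ex:retry}), take a constant $0<t<\ln2$. Let $f(0)=f(1)=0$, and define $f(n)$ for $n\ge2$ by $e^{tf(n)}=e^{3t}/(2-e^t)$. Then $Z_n=1$, and $q$ retries with probability $e^t/2<1$. By Remark~\ref{rem:exact}, the bound \eqref{eq:mgf} is an equality.\qed
\end{example}

\subsection{An Explicit Bound from Expected Runtimes}

Sun et al.\ also construct suitable functions $t,f$ from the expected runtime. Assume that costs are non-negative and that the expected runtime $m(n)$ on input $n$ is finite, with $m(n)=0$ for $n<c_p$. For $n\ge c_p$, let $\sigma(n):=\E_n[S]$ and assume $\sigma(n)>0$. The usual recurrence for $m$ says that
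\[
Y_n:=S+\sum_i m(s_i)-m(n)
\]
has mean zero under $P_n$. We consider three conditions, each for all $n\ge c_p$.
\begin{itemize}
\item[(A1)] $M'\sigma(n)\le Y_n\le M\sigma(n)$ for constants $M'<M$. We put $L:=M-M'$.
\item[(A2)] $\sigma(n)\le\sigma(n+1)$.
\item[(A3)] Under $P_n$, the values of $S$ lie in an interval of length $R\,\sigma(n)$, for a constant $R\ge0$.
\end{itemize}
The first two are from~\cite{SFCG}. The third holds with $R=0$ when the preprocessing time depends only on $n$.

\begin{theorem}\label{thm:explicit}
Assume (A1)--(A3). For every $w>1$, condition~\eqref{eq:constraint} holds for
\[
f(n):=w\,m(n),\qquad t(n):=\frac{\lambda}{\sigma(n)},\qquad
\lambda:=\frac{8(w-1)}{(wL+(w-1)R)^2}.
\]
Moreover, for every $\alpha>1$ and $n^*\ge c_p$,
\[
\Pr[C_\tau\ge\alpha\,m(n^*)]\le
\exp\left(-\frac{2(\alpha-1)^2}{L\,(\alpha L+(\alpha-1)R)}\cdot\frac{m(n^*)}{\sigma(n^*)}\right).
\]
\end{theorem}

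\begin{proof}
As in~\cite{SFCG}, we use Hoeffding's lemma~\cite{Hoeffding}: if $X$ takes values in an interval of length $b$, then $\E[e^X]\le\exp(\E[X]+b^2/8)$.

We have $D_n=wY_n-(w-1)S$. So $t(n)D_n$ has mean $-\lambda(w-1)$. By (A1) and (A3), it takes values in an interval of length $\lambda\ell$, where $\ell:=wL+(w-1)R$. Therefore
\[
\E_n[e^{t(n)D_n}]\le\exp\big(-\lambda(w-1)+\lambda^2\ell^2/8\big)=1,
\]
which is \eqref{eq:constraint}. By (A2), $t_*=\lambda/\sigma(n^*)$, so Theorem~\ref{thm:main} bounds the tail probability by $\exp(-\lambda(\alpha-w)\,m(n^*)/\sigma(n^*))$. Put $H:=\alpha L+(\alpha-1)R$ and choose $w:=1+(\alpha-1)L/(L+H)$. Then
\[
\alpha-w=\frac{(\alpha-1)H}{L+H},\qquad \ell=\frac{2LH}{L+H},\qquad
\lambda(\alpha-w)=\frac{2(\alpha-1)^2}{LH},
\]
and the bound follows.\qed
\end{proof}

For $R=0$ we have $w=2\alpha/(1+\alpha)$, and we recover the formulas in Theorem~3 of~\cite{SFCG}, where $L$ is written $M_2-M_1$. That theorem asserts them under (A1) and (A2) alone. However, its proof computes the range of $t(n)D_n$ as if $S$ were equal to $\sigma(n)$, and the assertion can fail when $S$ is random.

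\begin{example}
Retry (Example~\ref{ex:retry}) is expressible in the language of~\cite{SFCG}. For all $n\ge2$ it has $m(n)=4$, $\sigma(n)=2$ and $Y_n=\pm1$. Thus (A1) and (A2) hold with $L=1$, and the formula with $R=0$ would give
\[
\Pr[C_\tau\ge4\alpha]\le\exp\big(-4(\alpha-1)^2/\alpha\big).
\]
For positive integers $\alpha$, the true probability is $2^{3-4\alpha}$. Its ratio to the asserted bound is $\exp(4(1-\ln2)\alpha-8+3\ln2+4/\alpha)$, which exceeds $1$ for all $\alpha\ge5$. Theorem~\ref{thm:explicit} applies with $R=1$ and gives the valid bound $\exp(-4(\alpha-1)^2/(2\alpha-1))$.\qed
\end{example}

\section{Related Work}\label{sec:related}

\paragraph{Karp's Cookbook}
Karp~\cite{Karp} bounds tail probabilities directly, from information on expected sizes or expected runtimes. Tassarotti~\cite{Tassarotti} extends the method to the work and span of parallel algorithms. These results have different hypotheses from Theorem~\ref{thm:main}, and we do not use them.

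\paragraph{Supermartingales}
Theorem~\ref{thm:main} is due to Sun et al.~\cite{SFCG}, and has a precursor in Wang et al.~\cite{Wang20}. The Jensen step that replaces $t(n)$ by $t_*$ is taken from~\cite{SFCG}. The remainder of their proof constructs a process from the stack, verifies the supermartingale inequality with conditional expectations of possibly non-integrable variables, and applies optional stopping. Their process is closely related to our ratio $Q/P$, evaluated on partial executions. We need the ratio only on complete runs, where the stack is empty, and \eqref{eq:total} then does the work of these three steps.

\paragraph{Induction and Fixed Points}
Induction on the input size is a standard way to bound the moment generating function of a recursive cost~\cite{Roesler,RS}. It does not apply directly to PRRs such as Retry. Truncation removes this restriction. P{\l}echa~\cite{Plecha} uses it for worst-case QuickSelect, and it underlies fixed-point rules for probabilistic programs~\cite{OKKM,Wang21}. Adapted to Theorem~\ref{thm:main}, it gives the simplest other proof that we know. One shows that the subcalls of the stack machine behave as independent copies of the PRR, and derives a product recursion for depth-truncated moment generating functions. One then bounds these for all sizes by induction on the depth, and takes a monotone limit. Our proof replaces all of this by \eqref{eq:tilt} and \eqref{eq:telescope}, using only the product formula that defines the probability of a run.

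\paragraph{Change of Measure}
Exponential reweighting in tail estimates goes back to Esscher and Cram\'er~\cite{Cramer}, and it is also a standard operation on multitype branching processes (see, e.g.,~\cite{Thevenin}). The cancellation between a parent and its children appears in the renormalization of probabilistic context-free grammars~\cite{Chi}. The closest model for our argument is Section~3 of Moser and Tardos~\cite{MT}. They bound a sum over witness trees by comparing each term with the probability that an auxiliary branching process produces that tree. The PRR $q$ plays the role of their auxiliary process. To our knowledge, this argument has not previously been used to prove Theorem~\ref{thm:main}.

\end{document}
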